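\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The Harnack inequality and a sharp continuity criterion for elliptic problems whose Orlicz growth depends on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study quasi-minimizers and weak solutions of elliptic problems with measurable coefficients, whose $(p,q)$-growth $G(u,|\nabla u|)$ is determined by the solution itself. We prove local boundedness and an intrinsic Harnack inequality with a universal constant, for $G$ merely measurable in $u$ and arbitrary $1<p\le q<\infty$. Continuity may nevertheless fail. We give a one-dimensional condition on $G$ that is sufficient for the continuity of all solutions, and necessary when $q\le n$. As a consequence, problems with growth $|\nabla u|^{\mathbf p(x,u)}$ have H\"older continuous solutions if $\mathbf p$ is log-H\"older in $x$ and just continuous in $u$. On the other hand, minimizers with double-phase growth $|\nabla u|^p+a(u)|\nabla u|^q$ can be discontinuous for smooth $a$ and arbitrarily small $q-p$.
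\end{abstract}

\section{Introduction and main results}

Much of the regularity theory under non-standard growth, which started with Zhikov \cite{Zhi}, Marcellini \cite{Mar} and Lieberman \cite{Lie}, concerns integrands comparable to a generalized Orlicz function $\varPhi(x,|\nabla u|)$. Its basic hypothesis is a quantitative control on the dependence of $\varPhi$ on $x$. Harnack's inequality and H\"older continuity hold for bounded minimizers if $\varPhi=t^{p(x)}$ with $p(\cdot)$ log-H\"older \cite{Alk}, if $\varPhi=t^p+a(x)t^q$ with $a\in C^{0,\alpha}$ and $q\le p+\alpha$ \cite{BCM,CM}, and in general under condition (A1-$n$) \cite{HHL}. A condition of Muckenhoupt type is studied in \cite{ADKO}. Without such a control, minimizers may have fractal singular sets \cite{BDS,FMM}. For unbounded supersolutions, the weak Harnack inequality was proved in \cite{BHHK,HKL}, with a constant that depends on a Lebesgue norm of $u$. Ciani, Henriques and Skrypnik \cite{CHS} extended it to De Giorgi classes described only by the balance between radii and levels, allowing also non-logarithmic conditions.

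\vspace{.3cm}

\noindent Far less is known when the growth is decided by the unknown, as in
\begin{equation}\label{models}
\int_\Omega|\nabla u|^{\mathbf p(x,u)}\,dx,\qquad \int_\Omega\big(|\nabla u|^p+a(u)|\nabla u|^q\big)\,dx,\qquad \Div\big(|\nabla u|^{\mathbf p(u)-2}\nabla u\big)=0 .
\end{equation}
The results above do not apply directly, because a modulus of continuity for $\mathbf p(x,u(x))$ or $a(u(x))$ presupposes one for $u$. The local existence theory for the $\mathbf p(u)$-Laplacian in \cite{ABO,CO} assumes $\mathbf p>n$, so that continuity comes from Morrey's embedding. The Lipschitz estimates of \cite{CMM} require a differentiable structure and a bound on $q/p$. For the two-phase energy $|\nabla u^+|^p+|\nabla u^-|^q$, Colombo, Kim and Shahgholian \cite{CKS} proved H\"older continuity for all $p,q$. They noted that their proof admits measurable coefficients, and that the classical approach through De Giorgi classes fails. Ara\'ujo and Teixeira \cite{AT} recently showed that minimizers of this model energy are Lipschitz.

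This leaves the question of what remains of the De Giorgi--Nash--Moser theory for a general dependence on $u$. We show that Harnack's inequality always survives, in an intrinsic form, whereas continuity survives only in the absence of an explicit obstruction.

\vspace{.5cm}

\noindent\textbf{Main Results.} Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $1<p\le q<\infty$ and $L\ge1$. We treat together quasi-minimizers, case (M), and equations, case (E). We set $(p_0,q_0)=(p,q)$ in case (M) and $(p_0,q_0)=(p-1,q-1)$ in case (E). Let $G:\Omega\times\mathbb R\times[0,\infty)\to[0,\infty)$ be a Borel function such that
\begin{itemize}
\item[$(G)$] $G(x,s,1)=1$, and $\kappa^{p_0}G(x,s,t)\le G(x,s,\kappa t)\le\kappa^{q_0}G(x,s,t)$ for all $\kappa\ge1$, $t\ge0$.
\end{itemize}
No continuity in $s$ is assumed.

\begin{definition}
A function $u\in W^{1,1}_{loc}(\Omega)$ is a \emph{solution} if the following holds.
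\begin{itemize}
\item[{\rm(M)}] $G(x,u,|\nabla u|)\in L^1_{loc}(\Omega)$ and, whenever $\tilde u-u\in W^{1,1}(\Omega)$ has compact support,
\[
\int_{\{\tilde u\ne u\}}G(x,u,|\nabla u|)\,dx\le L\int_{\{\tilde u\ne u\}}G(x,\tilde u,|\nabla\tilde u|)\,dx .
\]
\item[{\rm(E)}] $G(x,u,|\nabla u|)|\nabla u|\in L^1_{loc}(\Omega)$ and $\int_\Omega A(x,u,\nabla u)\cdot\nabla\varphi\,dx=0$ for all bounded, compactly supported $\varphi\in W^{1,1}(\Omega)$ with $G(x,u,|\nabla\varphi|)|\nabla\varphi|\in L^1(\Omega)$. Here $A$ is a Borel field with
\[
A(x,s,\xi)\cdot\xi\ge L^{-1}G(x,s,|\xi|)|\xi|,\qquad |A(x,s,\xi)|\le L\,G(x,s,|\xi|).
\]
\end{itemize}
It is a \emph{supersolution} if the inequality in {\rm(M)} holds for $\tilde u\ge u$, respectively if the integral in {\rm(E)} is non-negative for $\varphi\ge0$.
\end{definition}

\noindent Thus measurable coefficients are allowed even when $G$ does not depend on $x$. Fix $x_0\in\Omega$, write $B_r=B_r(x_0)$, and let $h(s,\cdot)$ be the inverse of $G(x_0,s,\cdot)$. For a bounded interval $I$ and $\lambda,r>0$ we define
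\begin{equation}\label{length}
\ell_\lambda(I):=\int_I\frac{ds}{h(s,\lambda)},\qquad \Lambda(I,r):=\text{the unique $\lambda$ such that }\ell_\lambda(I)=r,
\end{equation}
with $\Lambda(I,r)=0$ if $I$ is a point. The number $\ell_\lambda(I)$ is the distance that a function of one variable needs in order to cross $I$ while keeping $G$ equal to $\lambda$. When $G$ depends on $x$ we use the following condition at $x_0$.
\begin{itemize}
\item[$(A)$] For every $N>0$ there is $K_N\ge1$ such that $K_N^{-1}\lambda\le G(x,s,h(s,\lambda))\le K_N\lambda$ for all $s\in\mathbb R$, whenever $\lambda\ge1$ and $|x-x_0|\le\ell_\lambda([-N,N])$.
\end{itemize}
It holds trivially if $G$ does not depend on $x$. If $G$ does not depend on $s$, it is the usual condition (A1-$n$) at $x_0$. All suprema and infima of measurable functions are essential ones.

\begin{theorem}\label{th1}
Let $B_{32r}\subset\Omega$, let $u\ge s_0$ in $B_{32r}$, and set $w(x):=\Lambda\big([s_0,u(x)],r\big)$.
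\begin{itemize}
\item[{\rm(i)}] Let $G$ be independent of $x$. There are $C,\theta>0$, depending only on $n,p,q,L$, such that
\begin{equation}\label{weak}
\bigg(\fint_{B_{2r}}w^\theta\,dx\bigg)^{1/\theta}\le C\inf_{B_r}w
\end{equation}
if $u$ is a supersolution, possibly unbounded. Every solution is locally bounded, and if $u$ is a solution then
\begin{equation}\label{harnack}
\sup_{B_r}w\le C\inf_{B_r}w .
\end{equation}
\item[{\rm(ii)}] Let $(A)$ hold, and let $u$ be a solution with $-N\le s_0\le u\le N$ in $B_{32r}$. Then $\sup_{B_r}w\le C(\inf_{B_r}w+1)$, where $C$ depends only on $n,p,q,L,K_N$.
\end{itemize}
\end{theorem}

\noindent For $G=t^{p_0}$ we have $w=((u-s_0)/r)^{p_0}$, and \eqref{weak}, \eqref{harnack} are the classical inequalities \cite{DT,Mos}. In general, however, \eqref{harnack} does not imply continuity. The obstruction is the following.

\begin{definition}\label{deftrap}
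A \emph{trap} at $x_0$ consists of nested intervals $I_j=[m_j,M_j]\supset I_{j+1}$, $j\ge0$, whose intersection $[m,M]$ has positive length, and of numbers $\lambda_j$, such that for some $D>2$ and all $j$
\[
1\le\lambda_j\le\lambda_{j+1}\le D\lambda_j,\qquad \ell_{\lambda_j}(J_j^\pm)\ge D^{-1}\ell_{\lambda_j}(I_j),
\]
where $J_j^-:=[m_j,m_{j+1}]$ and $J_j^+:=[M_{j+1},M_j]$.
\end{definition}

\begin{theorem}\label{th2}
Let $(A)$ hold at $x_0$.
\begin{itemize}
\item[{\rm(i)}] If there is no trap at $x_0$, then, for every $L$, every solution that is bounded near $x_0$ is continuous at $x_0$, that is, $\osc_{B_r}u\to0$ as $r\to0$.
\item[{\rm(ii)}] If there is a trap at $x_0$ and $q\le n$, then for some $L$ there is a bounded solution in a ball around $x_0$ that is discontinuous at $x_0$.

In case {\rm(M)} it is a minimizer of $\int F(x,u,\nabla u)\,dx$, where $F(x,s,\xi)$ is comparable to $G(x,s,|\xi|)$, and is convex in $\xi$ if $G$ is convex in $t$. In case {\rm(E)} it solves
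\begin{equation}\label{eqA}
\Div\Big(G\big(x,u,|\nabla u|_{\mathcal A}\big)\frac{\mathcal A\nabla u}{|\nabla u|_{\mathcal A}}\Big)=0,\qquad |\xi|_{\mathcal A}^2:=\mathcal A(x)\xi\cdot\xi,
\end{equation}
with a bounded, symmetric, uniformly elliptic matrix $\mathcal A(x)$.
\end{itemize}
\end{theorem}

\noindent For the models \eqref{models} the criterion can be made explicit.

\begin{corollary}\label{cor1}
Let $G=t^{\mathbf p(x,s)}$ in case {\rm(M)} and $G=t^{\mathbf p(x,s)-1}$ in case {\rm(E)}, where $\mathbf p$ is a Borel function with $p\le\mathbf p\le q$ and
\[
|\mathbf p(x,s)-\mathbf p(y,s)|\le\frac{C_0}{\log(e+1/|x-y|)} .
\]
Then all solutions are locally bounded. If $\mathbf p$ is continuous in $s$, they are locally H\"older continuous. If $q\le n$ and $\mathbf p(x_0,\cdot)$ has one-sided limits everywhere, then solutions discontinuous at $x_0$ exist, for some $L$, if and only if there are $m<M$ with
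\begin{equation}\label{well}
\sup_{(m,M)}\mathbf p(x_0,\cdot)<\min\big\{\mathbf p(x_0,m-),\,\mathbf p(x_0,M+)\big\}.
\end{equation}
\end{corollary}

\begin{corollary}\label{cor2}
Let $1<p<q\le n$ and $G=\max\{t^{p_0},a(s)t^{q_0}\}$, where $a:\mathbb R\to[0,1]$ is a Borel function. All solutions are continuous, for every $L$, if and only if the essential support of $a$ is empty or an interval.
\end{corollary}

\noindent For instance, let $a\in C^\infty$ vanish exactly on $[-1,1]$. Then for all $1<p<q\le n$ some integrand comparable to $|\xi|^p+a(s)|\xi|^q$, and convex in $\xi$, has a bounded discontinuous minimizer. So no analogue of the condition $q\le p+\alpha$ exists for coefficients that depend on $u$.

The proofs use the family of changes of dependent variable $v=\ell_\lambda([s_0,u])$, $\lambda>0$. Each $v$ satisfies a De Giorgi inequality, which is effective only when the oscillation of $v$ is comparable to the radius. We restore this balance at each step by choosing a new $\lambda$. For the two-phase energy this change of variable is the rescaling of \cite[Lemma 3.2]{CKS}, and $\Lambda$ is comparable to the quantity used in \cite{AT} to measure the two phases. As in \cite{CHS}, we reach the weak Harnack inequality through local clustering, an idea of \cite{DGV}, and expansion of positivity.

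To picture the discontinuity, take $a$ as above and $p<\beta<q$. A function with energy density $|x|^{-\beta}$ crosses $[-1,1]$ within a distance of order $|x|^{\beta/p}\ll|x|$. Hence this interval of values can be inserted, at negligible cost, along the nodal set of a H\"older continuous solution of the $q$-phase.

\begin{remark}
The classical inequality $\sup_{B_r}(u-s_0)\le C\inf_{B_r}(u-s_0)$ would imply continuity, so by Theorem \ref{th2} it cannot replace \eqref{harnack}. A different nonlinear form of Harnack's inequality, for equations with a gradient term, appears in \cite{Jul}. Some restriction on the exponents is needed in Theorem \ref{th2}{\rm(ii)}, since all solutions are continuous if $p>n$. We do not determine the exact criterion for $p\le n<q$, although Theorems \ref{th1} and \ref{th2}{\rm(i)} hold in that range.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{S2} contains the energy inequalities, the expansion of positivity and the local boundedness. Theorem \ref{th1} is proved in Section \ref{S3} and Theorem \ref{th2} in Section \ref{S4}. The corollaries are derived in Section \ref{S5}.

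\section{Auxiliary Results}\label{S2}

We call $\lambda>0$ \emph{admissible} in a set $E\subset\Omega$, with constant $K$, if
\[
K^{-1}\lambda\le G(x,s,h(s,\lambda))\le K\lambda\qquad\text{for all }x\in E,\ s\in\mathbb R .
\]
The letters $\gamma$ and $c$ denote large and small positive constants depending only on $n,p,q,L,K$. The notation $f\approx g$ means $cg\le f\le\gamma g$. We put $\chi=n/(n-1)$. If $u$ is a solution, then $-u$ is a solution relative to $G(x,-s,t)$; we refer to this as \emph{symmetry}.

We use three classical facts, see \cite[Chapter 2, Lemmas 4.7 and 3.5]{LU} and \cite[Lemma 6.1]{Giu}.
\begin{itemize}
\item[(a)] If $0\le Y_{i+1}\le Cb^iY_i^\chi$ with $b>1$, and $Y_0\le C^{1-n}b^{-(n-1)^2}$, then $Y_i\to0$.
\item[(b)] If $B$ is a ball of radius $\rho$, $v\in W^{1,1}(B)$ and $k<l$, then
\[
(l-k)\,|B\cap\{v\le k\}|\,|B\cap\{v\ge l\}|\le\gamma\rho^{n+1}\int_{B\cap\{k<v<l\}}|\nabla v|\,dx .
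\]
\item[(c)] Let $W\ge0$ be bounded, $0<\vartheta<1$ and $\beta>0$. If $W(\rho)\le\vartheta W(R)+C(r/(R-\rho))^\beta$ for $r\le\rho<R\le2r$, then $W(r)\le\gamma(\vartheta,\beta)\,C$.
\end{itemize}

\subsection{The energy inequalities}

By $(G)$ we have $h(s,1)=1$ and $\kappa^{1/q_0}\le h(s,\kappa\lambda)/h(s,\lambda)\le\kappa^{1/p_0}$ for $\kappa\ge1$. Hence
\begin{equation}\label{scale}
\begin{gathered}
\kappa^{-1/p_0}\ell_\lambda(I)\le\ell_{\kappa\lambda}(I)\le\kappa^{-1/q_0}\ell_\lambda(I),\\
\kappa^{p_0}\Lambda(I,r)\le\Lambda(I,r/\kappa)\le\kappa^{q_0}\Lambda(I,r),
\end{gathered}
\end{equation}
and $\Lambda(I,r)\ge\lambda$ if and only if $\ell_\lambda(I)\ge r$. The map
\[
T_\lambda(s):=\int_{s_0}^s\frac{d\tau}{h(\tau,\lambda)}
\]
is increasing and bi-Lipschitz on $\mathbb R$. By the chain rule for Lipschitz functions of one variable \cite{MM}, $\nabla T_\lambda(u)=\nabla u/h(u,\lambda)$ a.e.\ for $u\in W^{1,1}_{loc}$. Exceptional values of $s$ play no role, as $\nabla u=0$ a.e.\ on the preimage of a null set.

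Given $x,s,\lambda$ and $\xi\in\mathbb R^n$, write
\begin{equation}\label{notation}
g=G(x,s,h(s,\lambda)),\qquad t=\frac{|\xi|}{h(s,\lambda)},\qquad
\mathcal E=\begin{cases}G(x,s,|\xi|)&\text{in case (M)},\\ G(x,s,|\xi|)\,t&\text{in case (E)}.\end{cases}
\end{equation}
In both cases $(G)$ gives
\begin{equation}\label{point}
\mathcal E\le g\,(1+t)^q,\qquad\text{and}\qquad\mathcal E\ge g\,t^p\quad\text{if }t\ge1 .
\end{equation}
In case (E), distinguishing $b\le\delta t$ from $b>\delta t$, we also get
\begin{equation}\label{young}
G(x,s,|\xi|)\,b\le\delta\,\mathcal E+\delta^{1-q}g\,(1+b)^q,\qquad b\ge0,\quad 0<\delta\le1 .
\end{equation}
In the next three statements, balls have an arbitrary common center and lie in $\Omega$.

\begin{lemma}\label{energy}
Let $u$ be a solution, let $\lambda$ be admissible in $B_R$, and put $v=T_\lambda(u)$. If $k\in\mathbb R$ and $(v-k)_\pm\le\omega<\infty$ in $B_R$, then for $0<\rho<R$
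\begin{equation}\label{DG}
\int_{B_\rho}|\nabla(v-k)_\pm|^p\,dx\le\gamma\Big(1+\frac{\omega}{R-\rho}\Big)^q\,\big|B_R\cap\{(v-k)_\pm>0\}\big| .
\end{equation}
For the minus sign it suffices that $u$ be a supersolution.
\end{lemma}

\begin{proof}
By symmetry we treat the minus sign. Let $0\le\eta\le1$ be a cut-off function, compactly supported in $B_R$, with $\eta=1$ in $B_\rho$ and $|\nabla\eta|\le2/(R-\rho)$. Put $\varphi=(k-\omega(1-\eta)-v)_+$ in $B_R$, and $S=\{\varphi>0\}$. Then $0\le\varphi\le\omega\eta$ and
\[
B_\rho\cap\{v<k\}\subset S\subset B_R\cap\{v<k\}.
\]
We use \eqref{notation} with $(s,\xi)=(u,\nabla u)$, so that $t=|\nabla v|$. We claim that
\[
\int_S\mathcal E\,dx\le\gamma\lambda\int_S(1+\omega|\nabla\eta|)^q\,dx .
\]
In case (M) take $\tilde u=T_\lambda^{-1}(v+\varphi)$. On $S$ we have $|\nabla\tilde u|=h(\tilde u,\lambda)\,\omega|\nabla\eta|$, and the claim follows from \eqref{point}. In case (E), $\varphi$ is a valid test function, because $|\nabla\varphi|$ is bounded by a multiple of $1+|\nabla u|$. It gives
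\[
\int_S\mathcal E\,dx\le L^2\int_SG(x,u,|\nabla u|)\,\omega|\nabla\eta|\,dx,
\]
and the claim follows from \eqref{young}. Finally, $\lambda|\nabla v|^p\le\lambda+K\mathcal E$ by \eqref{point}, which proves \eqref{DG}.
\end{proof}

\subsection{A De Giorgi-type lemma and the expansion of positivity}

The first lemma is De Giorgi's iteration \cite{DeG}, with the dependence on the parameters made explicit.

\begin{lemma}\label{degiorgi}
There is $\nu=\nu(n,p,q,L,K)>0$ with the following property. In the setting of Lemma \ref{energy}, let $(v-k)_\pm\le R$ in $B_R$, let $0<\delta<1$, and set $\beta=n(1+q/p)$. If
\[
|B_R\cap\{(v-k)_\pm>0\}|\le\nu\delta^\beta|B_R|,
\]
then $(v-k)_\pm\le\delta R$ in $B_{(1-\delta)R}$.
\end{lemma}

\begin{proof}
Let $k_i=k\pm\delta R(1-2^{-i})$, $R_i=(1-\delta+\delta2^{-i})R$ and $E_i=B_{R_i}\cap\{(v-k_i)_\pm>0\}$. Let $\zeta$ be a cut-off function between $B_{R_{i+1}}$ and $B_{(R_i+R_{i+1})/2}$. The Sobolev inequality in $W^{1,1}$, H\"older's inequality and \eqref{DG} with $\omega=R$ yield
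\[
\delta R\,2^{-i-1}|E_{i+1}|^{1/\chi}\le\gamma\int\big|\nabla\big(\zeta(v-k_i)_\pm\big)\big|\,dx\le\gamma(2^i/\delta)^{q/p}|E_i| .
\]
Thus $Y_i=|E_i|/|B_R|$ satisfies $Y_{i+1}\le\gamma(2^i/\delta)^{(1+q/p)\chi}Y_i^\chi$, and (a) applies.
\end{proof}

\begin{proposition}\label{expansion}
There is $c_0=c_0(n,p,q,L,K)\in(0,1)$ with the following property. Let $u\ge s_0$ be a supersolution in $B_{8\rho}$, and let all numbers in $[c_0\lambda,\lambda]$ be admissible there. Then
\[
\big|B_\rho\cap\{T_\lambda(u)\ge\rho/4\}\big|\ge\tfrac13|B_\rho|\quad\Longrightarrow\quad T_{c_0\lambda}(u)\ge2\rho\ \text{ in }B_{2\rho}.
\]
\end{proposition}

\begin{proof}
Put $R=8\rho$ and $B=B_{R/2}$. For $0\le i\le i_*$, with $i_*$ to be chosen, let $\lambda_i=2^{-q_0(i+5)}\lambda$ and $v_i=T_{\lambda_i}(u)\ge0$, and define $k_i$ by $T_{\lambda_i}(k_i)=R$. By \eqref{scale},
\[
\{T_\lambda(u)\ge\rho/4\}\subset\{u\ge k_0\},\qquad T_{\lambda_i}(k_{i+1})\le\tfrac12T_{\lambda_{i+1}}(k_{i+1})=R/2 .
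\]
In particular the $k_i$ decrease, and $|B\cap\{v_i\ge R\}|\ge c|B|$. Moreover, \eqref{DG} with $k=\omega=R$ gives $\int_B|\nabla(v_i-R)_-|^p\,dx\le\gamma|B|$. We apply (b) to $v_i$ between the levels $T_{\lambda_i}(k_{i+1})$ and $R$. With H\"older's inequality we get
\[
|B\cap\{u\le k_{i+1}\}|\le\gamma|B|^{1/p}\,|B\cap\{k_{i+1}<u<k_i\}|^{1-1/p}.
\]
The sets on the right are disjoint. Raising to the power $p/(p-1)$ and summing over $i<i_*$, we find
\[
|B\cap\{v_{i_*}\le R\}|\le\gamma\,i_*^{-(p-1)/p}|B| .
\]
Fix $i_*$ so that the right-hand side is at most $\nu2^{-\beta}|B|$. Lemma \ref{degiorgi} in $B$, with $k=R/2$ and $\delta=1/2$, gives $v_{i_*}\ge R/4$ in $B_{R/4}$. This is the assertion, with $c_0=2^{-q_0(i_*+5)}$.
\end{proof}

\subsection{Local boundedness}

Lemma \ref{energy} requires a bound on the truncation. To obtain one without restricting $q/p$, we compare $u$ with barriers that blow up at the boundary of a ball.

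\begin{lemma}\label{bounded}
Let $\varepsilon=\frac1{2(n-1)}$ and let $B\Subset\Omega$ be a ball. Let $h(s,\cdot)$ be the inverse of some $x$-independent function satisfying $(G)$, and suppose that
\[
\lambda\le G(x,s,h(s,\lambda))\le\lambda^{1+\varepsilon}\qquad\text{for }x\in B,\ s\in\mathbb R,\ \lambda\ge1 .
\]
Then every solution is locally bounded in $B$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $u$ from above. We define $\ell_\lambda$ and $\Lambda$ by means of this $h$. Note that $\chi=1+2\varepsilon$.

\emph{Step 1: a Sobolev function.} For $s\ge1$ let $\Psi(s)=\Lambda([0,s],1)$. This is an increasing homeomorphism of $[1,\infty)$. If $s<s'$ and $\kappa=\Psi(s')/\Psi(s)$, then \eqref{scale} gives
\[
1-\kappa^{-1/q_0}\le\ell_{\Psi(s')}([s,s'])\le1-\kappa^{-1/p_0}.
\]
So $\log\kappa\approx\int_s^{s'}d\tau/h(\tau,\Psi(\tau))$ when $\kappa\le2$. Therefore $\Psi$ is locally bi-Lipschitz and
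\begin{equation}\label{Psi}
\Psi'(s)\approx\Psi(s)/h(s,\Psi(s))\quad\text{a.e.}
\end{equation}
Put $w=\Psi(\max\{u,1\})$. On $\{u>1\}$ we use \eqref{notation} with $(s,\xi,\lambda)=(u,\nabla u,w)$, and elsewhere we set $t=\mathcal E=0$. Since $h(u,w)\ge1$, we have $t\le|\nabla u|$, and so $\mathcal E\in L^1(B)$. By \eqref{point}, $wt\le w+\mathcal E$.

The truncations $w_l=\min\{w,l\}$ thus satisfy $|\nabla w_l|\le\gamma(w_l+\mathcal E)$. On a ball $B'\subset B$ of radius $\rho$, Poincar\'e's inequality gives
\[
\int_{B'}w_l\,dx\le\mu|B'|+\gamma\rho\int_{B'}(w_l+\mathcal E)\,dx,
\]
where $\mu$ is a median of $w$ in $B'$. For small $\rho$ we absorb and let $l\to\infty$. Hence $w\in W^{1,1}_{loc}(B)\subset L^\chi_{loc}(B)$, and $|\nabla w|\approx wt\le w+\mathcal E$.

\emph{Step 2: an energy inequality.} Take concentric balls $B_\rho\subset B_R\Subset B$ with $\rho<R\le1$, a cut-off function $\eta$ as in Lemma \ref{energy}, and $k\ge1$. Put $z=(w/k)^\varepsilon\eta^q$ and $S=\{z>1\}$, so that $B_\rho\cap\{w>k\}\subset S\subset B_R\cap\{w>k\}$. On $S$ we have
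\[
H:=w^{1+\varepsilon}z\,(1+|\nabla\eta|/\eta)^q\le\gamma(R-\rho)^{-q}k^{-\varepsilon}w^\chi .
\]
We claim that $\int_S\mathcal E\,dx\le\gamma\int_SH\,dx$.

In case (M) let $\psi=\Psi^{-1}(k\eta^{-q/\varepsilon})$, with $\psi=\infty$ where $\eta=0$. Then $S=\{u>\psi\}$. By \eqref{Psi}, $|\nabla\psi|\le\gamma h(\psi,\Psi(\psi))|\nabla\eta|/\eta$. So \eqref{point} gives $G(x,\psi,|\nabla\psi|)\le\gamma H$ on $S$, and in particular $\nabla\psi\in L^1(S)$. As $\min\{\psi,l\}$ is Lipschitz for each $l$, it follows that $\tilde u=\min\{u,\psi\}$ belongs to $W^{1,1}_{loc}$. Comparison with $\tilde u$ proves the claim.

In case (E) let $\varphi=\min\{(z-1)_+,l\}$ and $S_l=\{1<z<l+1\}$. Then
\[
\nabla\varphi=z\,(\varepsilon\nabla w/w+q\nabla\eta/\eta)\quad\text{on }S_l,
\]
and $\nabla\varphi=0$ elsewhere. This is a valid test function, since $|\nabla w|/w\le\gamma|\nabla u|$ and $\eta^{-q}\le w^\varepsilon$ on $S_l$. By \eqref{Psi} and \eqref{young},
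\[
\int_{S_l}z\mathcal E\,dx\le\gamma\int_{S_l}z\,G(x,u,|\nabla u|)\frac{|\nabla\eta|}{\eta}\,dx\le\frac12\int_{S_l}z\mathcal E\,dx+\gamma\int_SH\,dx .
\]
We absorb and let $l\to\infty$, which proves the claim. In both cases we conclude that
\begin{equation}\label{cacc}
\int_{B_\rho\cap\{w>k\}}|\nabla w|\,dx\le\gamma(R-\rho)^{-q}k^{-\varepsilon}\int_{B_R\cap\{w>k\}}w^\chi\,dx .
\end{equation}

\emph{Step 3: iteration.} Let $k_i=k(2-2^{-i})$, $R_i=R(1+2^{-i})/2$ and $Y_i=\int_{B_{R_i}\cap\{w>k_i\}}w^\chi\,dx$. We have $w\le2^{i+2}(w-k_i)$ on $\{w>k_{i+1}\}$, and $w\le k^{-\varepsilon}w^\chi$ on $\{w>k\}$. Apply the Sobolev inequality to $\zeta(w-k_i)_+$, with $\zeta$ as in Lemma \ref{degiorgi}. Together with \eqref{cacc} this gives
\[
Y_{i+1}^{1/\chi}\le\gamma R^{-q}2^{(q+1)i}k^{-\varepsilon}Y_i .
\]
Since $Y_0\le\int_{B_R}w^\chi\,dx$, fact (a) applies for large $k$. Thus $w\le2k$ in $B_{R/2}$.
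\end{proof}

\section{The Harnack Inequality: proof of Theorem \ref{th1}}\label{S3}

Let $u$ and $w$ be as in Theorem \ref{th1}. Assume that all numbers in an interval $[\lambda_-,\lambda_+]\subset(0,\infty)$ are admissible in $B_{32r}$, with constant $K$. Put
\[
\mu:=\inf_{B_r}w+\lambda_- .
\]

\subsection{Decay of the distribution function}

\begin{proposition}\label{decay}
If $u$ is a supersolution, there is $\theta=\theta(n,p,q,L,K)>0$ such that
\begin{equation}\label{dist}
|B_{2r}\cap\{w\ge\lambda\}|\le\gamma(\mu/\lambda)^{2\theta}|B_{2r}|\qquad\text{for }0<\lambda\le\lambda_+ .
\end{equation}
\end{proposition}

\begin{proof}
Write the left-hand side as $\alpha|B_{2r}|$. We may assume that $\alpha>0$ and $\lambda\ge\lambda_-$. The function $f=\min\{T_\lambda(u),r\}$ satisfies $0\le f\le r$ and $\{f=r\}=\{w\ge\lambda\}$. By \eqref{DG}, $\int_{B_{3r}}|\nabla f|\,dx\le\gamma r^n$. Hence, for $\rho\le r$, the averages $f_\rho(y)=\fint_{B_\rho(y)}f\,dx$ satisfy
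\[
\int_{B_{2r}}|f-f_\rho|\,dy\le\gamma\rho r^n .
\]
If $f_\rho<r/2$ throughout $B_{2r}$, the left-hand side is at least $\alpha|B_{2r}|\,r/2$. We can therefore find an integer $i\ge2$ with $2^{-i}\ge c\alpha$, and a point $y\in B_{2r}$, such that $f_\rho(y)\ge r/2$ for $\rho=2^{2-i}r$. As $f\le r$, this implies
\[
|B_\rho(y)\cap\{f\ge r/4\}|\ge\tfrac13|B_\rho(y)| .
\]
If $c_0^i\lambda\ge\lambda_-$, we apply Proposition \ref{expansion} $i$ times, with center $y$ and radii $\rho,2\rho,\dots,2r$. All balls involved lie in $B_{18r}$. We obtain $T_{c_0^i\lambda}(u)\ge4r$ in $B_{4r}(y)\supset B_r$, and so $\inf_{B_r}w\ge c_0^i\lambda$.

Thus $c_0^i\lambda\le\mu$ in every case. Defining $\theta$ by $c_0^{2\theta}=1/2$, we get $\alpha\le\gamma2^{-i}\le\gamma(\mu/\lambda)^{2\theta}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

We first show that, if $u$ is a solution and $\sup_{B_{2r}}w\le\lambda_+$, then
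\begin{equation}\label{supmu}
\sup_{B_r}w\le\gamma\mu .
\end{equation}
Let $W(\rho)=\sup_{B_\rho}w$ and $r\le\rho<R\le2r$. Put $\lambda=W(R)$ and $\delta=(R-\rho)/(8r)$. Suppose that $\lambda\ge\lambda_-$, and let $v=T_\lambda(u)$. Then $v\le r$ in $B_R$, and $\{v>r/2\}\subset\{w\ge2^{-q_0}\lambda\}$ by \eqref{scale}. There are two alternatives.

If $|B_R\cap\{v>r/2\}|>\nu\delta^\beta|B_R|$, then \eqref{dist} gives $\lambda\le\gamma\delta^{-\beta/(2\theta)}\mu$.

Otherwise, Lemma \ref{degiorgi} gives $v\le r/2+\delta R\le3r/4$ in $B_{(1-\delta)R}\supset B_\rho$. By \eqref{scale} this implies $W(\rho)\le(3/4)^{p_0}\lambda$.

In both alternatives, and trivially if $\lambda<\lambda_-$, we have
\[
W(\rho)\le(3/4)^{p_0}W(R)+\gamma\Big(\frac r{R-\rho}\Big)^{\beta/(2\theta)}\mu .
\]
Now (c) gives \eqref{supmu}.

\emph{Proof of (i).} Every $\lambda>0$ is admissible with $K=1$. We let $\lambda_-\to0$ and $\lambda_+\to\infty$ in \eqref{dist}, and integration in $\lambda$ gives \eqref{weak}. Solutions are locally bounded by Lemma \ref{bounded}, so \eqref{supmu} gives \eqref{harnack}.

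\emph{Proof of (ii).} Take $\lambda_-=1$ and $\lambda_+=\max\{1,\Lambda([-N,N],r)\}$, so that $w\le\lambda_+$. The numbers in $[1,32^{q_0}]$ are admissible by $(G)$. If $32^{q_0}<\lambda\le\lambda_+$, then $\ell_{32^{-q_0}\lambda}([-N,N])\ge32r$. So $32^{-q_0}\lambda$ is admissible in $B_{32r}$ by $(A)$, and by $(G)$ so is $\lambda$, with $K=K(p,q,K_N)$. The assertion is then \eqref{supmu}. \qed

\section{The Continuity Criterion: proof of Theorem \ref{th2}}\label{S4}

\subsection{A discontinuity produces a trap}\label{S41}

Let $u$ be a solution with $|u|\le N$ in $B_{r_0}$. Put $r_j=32^{-j}r_0$ and
\[
I_j=[m_j,M_j]=\big[\inf_{B_{r_j}}u,\ \sup_{B_{r_j}}u\big],\qquad\lambda_j=\Lambda(I_j,r_j).
\]
Let $J_j^\pm$ be as in Definition \ref{deftrap}. Apply Theorem \ref{th1}(ii) with $r=r_{j+1}$ to $u\ge m_j$ and, by symmetry, to $-u\ge-M_j$. We get, with $C\ge1$,
\begin{equation}\label{gap0}
\lambda_{j+1}\le C\big(\Lambda(J_j^\pm,r_{j+1})+1\big).
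\end{equation}
By \eqref{scale} it follows, with $c_1=(2C)^{-1/p_0}$, that
\begin{equation}\label{gap}
\ell_{\lambda_{j+1}}(J_j^\pm)\ge c_1r_{j+1}\qquad\text{whenever }\lambda_{j+1}\ge2C .
\end{equation}
Also, $\lambda_{j+1}\le\Lambda(I_j,r_{j+1})\le32^{q_0}\lambda_j$.

Suppose that $u$ is discontinuous at $x_0$. Then $\bigcap I_j$ has positive length, and so $\lambda_j\to\infty$. Let $j_0<j_1<\dots$ be the indices $j$ for which $\lambda_{j+1}>\max\{2C,\lambda_0,\dots,\lambda_j\}$. Set
\[
\tilde I_k=I_{j_k},\qquad\tilde\lambda_k=\lambda_{j_k+1}.
\]
Since $\lambda_{j_{k+1}}\le\tilde\lambda_k$, we have $\tilde\lambda_k\le\tilde\lambda_{k+1}\le32^{q_0}\tilde\lambda_k$. Since $\tilde\lambda_k\ge\lambda_{j_k}$, we have $\ell_{\tilde\lambda_k}(\tilde I_k)\le r_{j_k}$. The two end pieces of $\tilde I_k$ outside $\tilde I_{k+1}$ contain $J^\pm_{j_k}$, so by \eqref{gap} each has $\ell_{\tilde\lambda_k}$-length at least $c_1r_{j_k}/32$. Hence $(\tilde I_k,\tilde\lambda_k)$ is a trap, and (i) is proved.

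\subsection{A trap produces a discontinuous solution}

Let $x_0=0$ and $q\le n$, and let $(I_j,\lambda_j)$ be a trap with $I_0\subset[-N,N]$. Constants now depend on $n,p,q,D,K_N$.

\medskip
\emph{Step 1: refinement of the trap.} We may assume, after replacing $D$ by $4D$, that also
\begin{equation}\label{middle}
\ell_{\lambda_j}(I_{j+1})\ge D^{-1}\ell_{\lambda_j}(I_j).
\end{equation}
Indeed, fix $j$, write $\ell=\ell_{\lambda_j}$, and let $i_*\ge1$ be the least integer with $2^{-i_*}\ell(I_j)\le\ell(I_{j+1})$. For $0\le i<i_*$ let $I^i$ be the union of $I_{j+1}$ and the adjacent parts of $J_j^\pm$ of length $2^{-i}\ell(J_j^\pm)$. Put $I^{i_*}=I_{j+1}$. For $i<i_*$ we have $\ell(I^i)\le2^{1-i}\ell(I_j)$, while $I^{i+1}$ and both components of $I^i\setminus I^{i+1}$ have length at least $2^{-i-1}\ell(I_j)/D$. We replace $I_j$ by $I^0,\dots,I^{i_*-1}$, each with the number $\lambda_j$.

Now put $r_j=\ell_{\lambda_j}(I_j)$ and $\vartheta=1-2/D$. By \eqref{scale} and \eqref{middle},
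\begin{equation}\label{radii}
cr_j\le r_{j+1}\le\vartheta r_j,\qquad1\le\frac{\lambda_{j+1}}{\lambda_j}\le\Big(\frac{\vartheta r_j}{r_{j+1}}\Big)^{q_0}.
\end{equation}
Dropping finitely many terms, we have $B_{r_0}\subset\Omega$. By $(A)$, $\lambda_j$ is admissible in the ring $\mathcal R_j=\{r_{j+1}\le|x|\le r_j\}$.

\medskip
\emph{Step 2: the function.} Write
\[
r=|x|,\qquad\hat x=x/r,\qquad z=x_1/r,\qquad e=r\nabla z=e_1-z\hat x .
\]
Then $e\cdot\hat x=0$ and $|e|^2=1-z^2$. Let
\[
Y_j(s)=-1+\frac2{r_j}\int_{m_j}^s\frac{d\sigma}{h(\sigma,\lambda_j)} .
\]
This bi-Lipschitz map of $\mathbb R$ sends $I_j$ onto $[-1,1]$, and $Y_j'\approx Y_{j+1}'$. Define $u(x)$ for $x\in\mathcal R_j$ by
\begin{equation}\label{defu}
\tau Y_j(u)+(1-\tau)Y_{j+1}(u)=z,\qquad\tau=\frac{r-r_{j+1}}{r_j-r_{j+1}} .
\end{equation}
Then $u$ is locally Lipschitz away from the origin, $u(\mathcal R_j)\subset I_j$, and $u(\partial B_{r_j})=I_j$. So $u$ is bounded, and its oscillation on every ball $B_\rho$ is at least $M-m>0$. Differentiating \eqref{defu} gives, a.e.\ in $\mathcal R_j$,
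\begin{equation}\label{gradu}
\nabla u=\frac{e+\omega\hat x}{r\big(\tau Y_j'(u)+(1-\tau)Y_{j+1}'(u)\big)},\qquad
\omega:=\frac{r\,\big(Y_{j+1}(u)-Y_j(u)\big)}{r_j-r_{j+1}} .
\end{equation}
For fixed $r$, the function $\omega$ is $\gamma$-Lipschitz in $z$, because $Y_j'\approx Y_{j+1}'$. At $z=1$ we have $u\in J_j^+$, and
\[
Y_{j+1}(u)-Y_j(u)=\int_{M_{j+1}}^uY_{j+1}'\,ds+\int_u^{M_j}Y_j'\,ds\approx\frac{\ell_{\lambda_j}(J_j^+)}{r_j}\approx1 .
\]
So $\omega\approx1$ at $z=1$, and in the same way $-\omega\approx1$ at $z=-1$. Hence there is $z_0\in(\frac12,1)$, independent of $j$, such that
\begin{equation}\label{poles}
|\omega|\le\gamma\ \text{ everywhere},\qquad z\,\omega\ge c\ \text{ if }|z|\ge z_0 .
\end{equation}
In particular $|e+\omega\hat x|\approx1$, and therefore
\begin{equation}\label{size}
|\nabla u|\approx h(u,\lambda_j),\qquad G(x,u,|\nabla u|)\approx\lambda_j\qquad\text{a.e.\ in }\mathcal R_j .
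\end{equation}

\medskip
\emph{Step 3: divergence-free fields.} Let $\phi(z)=(1-\min\{z^2,z_0^2\})^{-(n-1)/2}$ and
\[
\psi(z)=(n-1)z\phi(z)-(1-z^2)\phi'(z).
\]
Then $\psi=0$ for $|z|<z_0$, and $\psi=(n-1)z\phi(z_0)$ for $|z|>z_0$. For a locally Lipschitz function $P(r)$ put
\[
Z[P]=r^{1-n}\big(P(r)\,\psi(z)\,\hat x+rP'(r)\,\phi(z)\,e\big).
\]
The first summand has divergence $r^{1-n}P'\psi$. The second has divergence $-r^{1-n}P'\psi$, because $\Div e=-(n-1)z/r$. The jumps of $\psi$ and $P'$ give no contribution, since $\hat x$ is tangent to cones and $e$ to spheres. So $\Div Z[P]=0$ away from the origin, in the sense of distributions.

Let $P_j$ be the continuous function that is affine on each $[r_{i+1},r_i]$, with $P_j(r_j)=1$ and $P_j(r_i)=0$ for $i\ne j$. Suppose that $b_j>0$ satisfy
\begin{equation}\label{bj}
1\le\frac{b_{j+1}}{b_j}\le\Big(\frac{\vartheta r_j}{r_{j+1}}\Big)^{n-1},
\end{equation}
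and let $P=\sum_jr_j^{n-1}b_jP_j$. Then $cP(r_j)\le P(r_{j+1})\le\vartheta^{n-1}P(r_j)$, so $P\approx rP'\approx r_j^{n-1}b_j$ in $\mathcal R_j$. Moreover
\[
Z[P]\cdot(e+\omega\hat x)=r^{1-n}\big(P\psi\omega+rP'\phi\,(1-z^2)\big).
\]
By \eqref{poles} both terms are non-negative. The first is at least $cb_j$ for $|z|>z_0$, and the second for $|z|\le z_0$. Thus
\begin{equation}\label{acute}
|Z[P]|\le\gamma b_j,\qquad Z[P]\cdot\nabla u\ge c\,b_j|\nabla u|\qquad\text{a.e.\ in }\mathcal R_j .
\end{equation}

\medskip
\emph{Step 4: case {\rm(E)}.} Since $q_0\le n-1$, the choice $b_j=\lambda_j$ satisfies \eqref{bj}, by \eqref{radii}. Let $X$ be the corresponding field $Z[P]$. For $j\ge1$, test $\Div X=0$ with $u\zeta$, where the cut-off function $\zeta$ equals $1$ on $\mathcal R_j$ and is supported in $\mathcal R_{j-1}\cup\mathcal R_j\cup\mathcal R_{j+1}$. By \eqref{size} and \eqref{acute},
\[
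\int_{\mathcal R_j}G(x,u,|\nabla u|)|\nabla u|\,dx\le\gamma\int\zeta X\cdot\nabla u\,dx\le\gamma Nr_j^{n-1}\lambda_j .
\]
The right-hand side decays geometrically. Hence $u$ has finite energy and, being bounded, belongs to $W^{1,1}(B_{r_0})$.

Let $\varphi$ be a test function as in (E). Then $X\cdot\nabla\varphi\in L^1$. Multiply $\varphi$ by a cut-off function that vanishes in $B_{r_{j+1}}$ and equals $1$ outside $B_{r_j}$. The term containing the gradient of the cut-off is at most $\gamma\|\varphi\|_\infty r_j^{n-1}\lambda_j$, which tends to $0$. So $\int X\cdot\nabla\varphi\,dx=0$.

It remains to write $X$ in the form \eqref{eqA}. The unit vectors $\nu_1=\nabla u/|\nabla u|$ and $\nu_2=X/|X|$ satisfy $\nu_1\cdot\nu_2\ge c$. So
\[
\mathcal A_0=\mathrm{Id}-\nu_1\otimes\nu_1+\frac{\nu_2\otimes\nu_2}{\nu_1\cdot\nu_2}
\]
is bounded, symmetric and uniformly elliptic, and $\mathcal A_0\nu_1=\nu_2$. For $\mathcal A=d^2\mathcal A_0$, the field in \eqref{eqA} has direction $\nu_2$. Its length is continuous and strictly increasing in $d$, and is comparable to $|X|$ at $d=1$. By $(G)$, it equals $|X|$ for a unique measurable $d(x)\approx1$. With this $\mathcal A$, the function $u$ solves \eqref{eqA}.

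\medskip
\emph{Step 5: case {\rm(M)}.} We construct a calibration. Put $\lambda(x)=\lambda_j$ in the interior of $\mathcal R_j$. By \eqref{radii} and $q\le n$, the sequence $r_j^n\lambda_j$ decays geometrically. So $\lambda(\cdot)\in L^1$, and by \eqref{size} the function $u\in W^{1,1}(B_{r_0})$ has finite energy.

For each $s$, the numbers $b_j=\lambda_j/h(s,\lambda_j)$ satisfy \eqref{bj}, because
\[
1\le\frac{b_{j+1}}{b_j}\le\Big(\frac{\lambda_{j+1}}{\lambda_j}\Big)^{1-1/q}\le\Big(\frac{\vartheta r_j}{r_{j+1}}\Big)^{q-1}.
\]
Let
\[
X(x,s)=\sum_j\frac{r_j^{n-1}\lambda_j}{h(s,\lambda_j)}\,Z[P_j](x).
\]
By \eqref{acute} and \eqref{size}, there is $c_2>0$ such that
\begin{equation}\label{calib}
|X(x,s)|\le\gamma\frac{\lambda(x)}{h(s,\lambda(x))},\qquad X(x,u)\cdot\nabla u\ge2c_2\lambda(x).
\end{equation}
Choose $c_3>0$ with $c_3G(x,u,|\nabla u|)\le c_2\lambda(x)$, and define
\[
F(x,s,\xi)=\max\big\{c_3G(x,s,|\xi|),\ X(x,s)\cdot\xi-c_2\lambda(x)\big\}.
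\]
With $t=|\xi|/h(s,\lambda(x))$, the second entry is at most $\lambda(x)(\gamma t-c_2)$. This is positive only if $t\ge c$, and then it is at most $\gamma G(x,s,|\xi|)$. So $F\approx G$, and $F$ is convex in $\xi$ if $G$ is convex in $t$. By \eqref{calib}, the second entry attains the maximum at $(x,u,\nabla u)$.

Let $\tilde u$ have finite energy, with $\tilde u-u$ compactly supported in $B_{r_0}$. Each $Z[P_j]$ is bounded and divergence-free in $B_{r_0}$, so
\[
\int\big(X(x,\tilde u)\cdot\nabla\tilde u-X(x,u)\cdot\nabla u\big)\,dx=\sum_jr_j^{n-1}\lambda_j\int Z[P_j]\cdot\nabla\big(T_{\lambda_j}(\tilde u)-T_{\lambda_j}(u)\big)\,dx=0 .
\]
Summation and integration may be interchanged: at each point at most two terms are non-zero, and by \eqref{point} they are bounded by $\gamma(\lambda(x)+G(x,\tilde u,|\nabla\tilde u|))$. Consequently
\begin{align*}
\int F(x,\tilde u,\nabla\tilde u)\,dx&\ge\int\big(X(x,\tilde u)\cdot\nabla\tilde u-c_2\lambda\big)\,dx\\
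&=\int\big(X(x,u)\cdot\nabla u-c_2\lambda\big)\,dx=\int F(x,u,\nabla u)\,dx .
\end{align*}
So $u$ is a minimizer. As $F\approx G$, it is a solution in the sense of (M) for some $L$. \qed

\section{Applications of Theorems \ref{th1} and \ref{th2}}\label{S5}

\subsection{Variable exponents: proof of Corollary \ref{cor1}}

Write $G=t^{\pi(x,s)}$ and $\pi(s)=\pi(x_0,s)$, so that $h(s,\lambda)=\lambda^{1/\pi(s)}$. If $\lambda\ge1$ and $|x-x_0|\le\ell_\lambda([-N,N])$, then $\lambda\le(2N/|x-x_0|)^{q_0}$. So the logarithmic condition gives $(A)$, with $K_N$ independent of $x_0$. On a small ball $B$, Lemma \ref{bounded} applies with the function $t^{\inf_{x\in B}\pi(x,s)}$. Hence all solutions are locally bounded.

\medskip
\emph{A trap forces the exponent to jump up at both ends.} Consider a trap with intersection $[m,M]$, and put $\Pi=\sup_{(m,M)}\pi$. We claim that
\[
\lim_{\delta\to0}\ \sup_{(M,M+\delta)}\pi>\Pi .
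\]
By symmetry, the same then holds to the left of $m$. Suppose that the claim fails, and fix a small $\varepsilon>0$. Then $\pi\le\Pi+\varepsilon$ a.e.\ on $[m,M_j]$ for large $j$. Put
\[
y_j=\lambda_j^{1/(\Pi+\varepsilon)}\,\ell_{\lambda_j}([m,M_j]).
\]
For a.e.\ $s\in[m,M_j]$, the power $\lambda^{1/(\Pi+\varepsilon)-1/\pi(s)}$ is non-increasing in $\lambda$. Hence, for large $j$,
\[
y_{j+1}\le\lambda_j^{1/(\Pi+\varepsilon)}\,\ell_{\lambda_j}([m,M_{j+1}])\le(1-1/D)\,y_j .
\]
On the other hand, $\pi>\Pi-\varepsilon$ on a subset of $[m,M]$ of positive measure, and $1\le\lambda_j\le D^j\lambda_0$. Therefore
\[
y_j\ge c(\varepsilon)\,D^{-2\varepsilon j/(\Pi^2-\varepsilon^2)}.
\]
The two estimates are incompatible if $\varepsilon$ is small, which proves the claim.

So there is no trap if $\pi$ is continuous, or monotone. If $\pi$ has one-sided limits, a trap implies \eqref{well}.

\medskip
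\emph{Condition \eqref{well} gives a trap.} Choose $\beta,\beta'$ and $\delta>0$ with $\Pi<\beta<\beta'$ and $\pi\ge\beta'$ on $(m-\delta,m)\cup(M,M+\delta)$. Let $\lambda_j=2^{\beta j}$, and define $m_j,M_j$ by
\[
\ell_{\lambda_j}([m_j,m])=\ell_{\lambda_j}([M,M_j])=2^{-j}.
\]
Since $\delta\,2^{-j\beta/\beta'}>2^{-j}$ for large $j$, we then have $M_j<M+\delta$ and $m_j>m-\delta$. It follows that
\[
\ell_{\lambda_j}([M,M_{j+1}])\le2^{\beta/\beta'}\ell_{\lambda_{j+1}}([M,M_{j+1}])=2^{\beta/\beta'-1}\,2^{-j},
\]
and similarly on the left. So the intervals are nested, and $\ell_{\lambda_j}(J_j^\pm)\ge(1-2^{\beta/\beta'-1})2^{-j}$. Moreover
\[
\ell_{\lambda_j}(I_j)\le2^{1-j}+(M-m)2^{-j\beta/\Pi}\le3\cdot2^{-j}
\]
for large $j$. This is a trap, and Theorem \ref{th2} gives the stated equivalence.

\medskip
\emph{H\"older continuity.} Let $\mathbf p$ be continuous in $s$, hence jointly continuous. By Theorem \ref{th2}(i), $u$ is continuous. Fix $\Omega'\Subset\Omega$. The constants $C$ and $c_1$ in \eqref{gap} can be taken the same for all balls in $\Omega'$. Define $\alpha\in(0,1)$ by $32^\alpha=1+c_1$.

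By continuity, each point of $\Omega'$ is the center of a ball $B\subset\Omega'$, of radius $2r_0$, such that
\[
\pi_1\le\pi\le\pi_2\ \text{ on }B\times u(B),\qquad(1-\alpha)\pi_2/\pi_1\le1-\alpha/2 ,
\]
for suitable constants $\pi_1,\pi_2$. We use the notation of Subsection \ref{S41}, with any center $x_0$ in the concentric ball of radius $r_0$. If $\lambda_{j+1}\ge\max\{2C,\lambda_j\}$, then \eqref{gap} gives
\[
32^{\alpha-1}r_j=(1+c_1)r_{j+1}\le\ell_{\lambda_{j+1}}(I_j)\le(\lambda_j/\lambda_{j+1})^{1/\pi_2}\,r_j .
\]
Thus $\lambda_{j+1}\le\max\{2C,32^{(1-\alpha)\pi_2}\lambda_j\}$ for every $j$. Hence $\lambda_j\le C'r_j^{-(1-\alpha)\pi_2}$, with $C'$ independent of $x_0$ and $j$. Finally,
\[
\osc_{B_{r_j}(x_0)}u=|I_j|\le r_j\max\{1,\lambda_j\}^{1/\pi_1}\le C''r_j^{\alpha/2},
\]
so $u$ is locally H\"older continuous. \qed

\subsection{Double-phase growth: proof of Corollary \ref{cor2}}

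Solutions are locally bounded by Theorem \ref{th1}(i). By Theorem \ref{th2}, it suffices to decide when a trap exists. Put $\mathfrak a(I)=\int_Ia^{1/q_0}\,ds$. Up to a factor $2$,
\begin{equation}\label{dp}
\ell_\lambda(I)\approx\lambda^{-1/p_0}|I|+\lambda^{-1/q_0}\,\mathfrak a(I).
\end{equation}

Suppose first that the support of $a$ is empty or an interval, and that a trap exists. If $\mathfrak a([m,M])>0$, then \eqref{dp} and $\lambda_j\ge1$ give
\[
\frac1D\le\frac{\ell_{\lambda_j}(J_j^+)}{\ell_{\lambda_j}(I_j)}\le\gamma\,\frac{|J_j^+|}{\mathfrak a([m,M])}\longrightarrow0,
\]
which is absurd. If $\mathfrak a([m,M])=0$, then $a=0$ a.e.\ on $(m,\infty)$ or on $(-\infty,M)$. On that side we get $1/D\le|J_j^\pm|/(M-m)\to0$, which is again absurd.

Suppose now that the complement of the support has a bounded component $(m,M)$. Then $\mathfrak a([m,M])=0$, while $\mathfrak a([M,M+\delta])$ and $\mathfrak a([m-\delta,m])$ are positive for all $\delta>0$. Fix $p_0<\beta<q_0$ and let $\lambda_j=2^{\beta j}$. For large $j$ choose $m_j<m$ and $M_j>M$ with
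\[
\mathfrak a([m_j,m])=\mathfrak a([M,M_j])=2^{-j(1-\beta/q_0)} .
\]
These intervals are nested. By \eqref{dp}, with $c$ depending also on $\beta$,
\[
\ell_{\lambda_j}(J_j^\pm)\ge c\,2^{-j},\qquad\ell_{\lambda_j}(I_j)\le\gamma\big(2^{-j}+|I_j|\,2^{-j\beta/p_0}\big)\le\gamma\,2^{-j}
\]
for large $j$. This is a trap. \qed

\end{document}
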